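# ∞-cosmoi are complete (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the homotopy theory of Riehl–Verity ∞-cosmoi and cosmological functors is equivalent to that of complete (∞,2)-categories and limit-preserving functors. The accessible ∞-cosmoi of Bourke and Lack correspond in the same way to presentable (∞,2)-categories and right adjoints. The analogous statements hold for 2-cosmoi. We also show that one of the three axioms for an accessible ∞-cosmos follows from the other two.

## 1. Introduction

Riehl and Verity [RV] develop ∞-category theory inside an *∞-cosmos*: a category enriched in quasi-categories, with a class of isofibrations and certain strict limits. They transport results along *cosmological functors*, which preserve this structure strictly. Every ∞-cosmos has an underlying (∞,2)-category. Which (∞,2)-categories arise? Which functors arise? Does the strict structure carry any further information? We answer these three questions.

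### Previous results

* **(∞,1)-categories.** Szumiło [Sz] identified the homotopy theory of fibration categories with that of (finitely) complete quasi-categories. Pavlov [Pa] did the same for combinatorial model categories and presentable quasi-categories.
* **Objects.** ∞-cosmoi have been constructed from suitable enriched model categories [RV, E.1.1], from 2-categories with flexible limits [BL2, Thm 4.4], and from categories internal to a complete ∞-category [St1]. Earlier, Power [Po] strictified bicategories with finite bilimits.
* **Functors.** Stenzel [St2] observed that Lurie's unstraightening is an equivalence of (∞,2)-categories that is not cosmological. Rasekh [Ra] obtained a cosmological version after discarding the non-invertible 2-cells, and left the full version open.
* **Accessibility.** Bourke and Lack [BL1] defined accessible ∞-cosmoi by three axioms, (A1)–(A3) below. They deduced that the equivalences form an accessible class. For 2-cosmoi they showed that this property can replace (A3) [BL2, Thm 5.5].

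### New results

Throughout, $[W^{-1}]$ denotes ∞-categorical localization at the biequivalences.

**Theorem A.** *The forgetful functor induces an equivalence of ∞-categories*
$$\{\text{∞-cosmoi, cosmological functors}\}[W^{-1}]\ \simeq\ \{\text{complete }(\infty,2)\text{-categories, continuous functors}\}.$$
*Likewise, 2-cosmoi model bicategories with small bilimits and the pseudofunctors preserving them.*

**Theorem B.** *The forgetful functor induces an equivalence of ∞-categories*
$$\{\text{accessible ∞-cosmoi, accessible cosmological functors}\}[W^{-1}]\ \simeq\ \{\text{presentable }(\infty,2)\text{-categories, right adjoints}\}.$$
*Likewise, accessible 2-cosmoi model presentable bicategories and right biadjoints.*

**Theorem C.** *Let $K$ be an ∞-cosmos that is accessible as a simplicial category and whose isofibrations are accessible. Then a small set of objects detects the equivalences of $K$, and sufficiently filtered colimits in $K$ are homotopy colimits. Thus (A3) follows from (A1) and (A2).*

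**Corollary D.**

1. *Every continuous functor of (∞,2)-categories between ∞-cosmoi $K$ and $L$ is represented by cosmological functors $K\leftarrow K'\to L$, the first of which is a biequivalence.*
2. *Two ∞-cosmoi that are equivalent as (∞,2)-categories are joined by a span of cosmological biequivalences.*
3. *For every quasi-category $S$, unstraightening over $S$ is represented by a span of cosmological biequivalences for the full quasi-categorical enrichments.*
4. *Every accessible ∞-cosmos is joined by a span of accessible cosmological biequivalences to the ∞-cosmos of fibrant objects of a combinatorial Joyal-enriched model category with all objects cofibrant.*

By (2), the model-independence theorems of [RV] apply to arbitrary equivalences of (∞,2)-categories between ∞-cosmoi. Part (4) is a converse to [BL1, Prop. 3.5].

To my knowledge Theorems A–C are new. Essential surjectivity in A and B is the easy part, and uses a Yoneda argument like those of [Po] and [St1]. The main content concerns functors and their higher homotopies.

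The strategy of comparing fibration categories by means of injectively fibrant presheaves comes from [Sz] and [KS]. The proof of Theorem C uses an idea from Hill's lemma and the fat small object argument [MRV].

## 2. Definitions and quoted results

We fix three universes, whose sets are called small, large and very large. Let $V$ be either small simplicial sets with the Joyal model structure, or small categories with the canonical model structure. Let $\widehat V$ be the large version and $\mathbb I$ the free isomorphism.

In both cases all objects are cofibrant, and the weak equivalences are accessible and closed under filtered colimits. Hence filtered colimits in $V$ are homotopy colimits.

We use two standard facts about fibrant objects of $\widehat V$ [RV, App. C]. Equivalences are stable under pullback along fibrations. Products, powers, pullbacks along fibrations and limits of towers of fibrations are homotopy limits.

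### 2.1 Enriched categories

Unless stated otherwise, a *$V$-category* is a large $\widehat V$-enriched category. It is *fibrant* if its homs are fibrant. In that case $hC$ has the isomorphism classes of vertices of $C(x,y)$ as morphisms, and an *equivalence* is a map invertible in $hC$. A *biequivalence* is a $V$-functor that is an equivalence on homs and essentially surjective on homotopy categories.

There is a model structure on $V$-categories with these fibrant objects [HTT, A.3.2.4, A.3.2.24]. Between fibrant objects:

* the weak equivalences are the biequivalences;
* the fibrations are the functors that are fibrations on homs and lift equivalences;
* the trivial fibrations are the functors that are surjective on objects and trivial fibrations on homs.

Its localization is the ∞-category of (∞,2)-categories [Ha], or of bicategories when $V=\mathbf{Cat}$ [La].

Write $\widehat{\mathcal P}(A)$ for the $\widehat V$-valued presheaves on $A$, with homs $[P,P']$. For small $A$, write $\mathcal P(A)$ for the $V$-valued ones. These categories have combinatorial enriched projective and injective model structures [HTT, A.3.3.2], and we use the following facts.

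* Every presheaf is injectively cofibrant, and injective fibrations are pointwise fibrations.
* Factorizations can be chosen to be enriched functors [Ri, §13.2].
* Restriction along a biequivalence is an enriched Quillen equivalence [HTT, A.3.3.8].
* For small $A$, the bounded cofibration argument shows that injective trivial cofibrations are generated by those of size at most $|A|+\aleph_0$. So a map in $\mathcal P(A)$ is an injective fibration there if and only if it is one in $\widehat{\mathcal P}(A)$.

### 2.2 Complete and presentable categories

Let $C$ be fibrant. A *basic diagram* $d$ in $C$ is of one of two kinds.

* A pair $(U,c)$ with $U\in V$ and $c\in C$. Put $\mathrm{Cone}(x,d)=C(x,c)^U$.
* A diagram indexed by a small directed graph. Then $\mathrm{Cone}(x,d)$ classifies a map $u_v\colon x\to d_v$ for each vertex, together with an isomorphism $d_eu_v\cong u_w$ for each edge $e\colon v\to w$. It is the pullback of
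$$\prod_v C(x,d_v)\longrightarrow\prod_{e\colon v\to w}C(x,d_w)^2\longleftarrow\prod_{e\colon v\to w}C(x,d_w)^{\mathbb I}.$$

In both cases $\mathrm{Cone}(x,d)$ is a limit of homs with a projectively cofibrant weight. So a functor that is a fibration, or an equivalence, on homs is also one on cone objects.

A vertex of $\mathrm{Cone}(x,d)$ is a *homotopy limit* if $C(-,x)\to\mathrm{Cone}(-,d)$ is a pointwise equivalence. Homotopy limits are unique up to an equivalence of apexes and an isomorphism of cones. We call $C$ *complete* if every basic diagram has a homotopy limit, and a $V$-functor *continuous* if it preserves them. These are the usual notions, since products, pullbacks and powers generate all small weighted limits.

A $V$-functor $f\colon C\to D$ is a *right adjoint* if every $g\in D$ has a *reflection*: a map $g\to fc_g$ inducing equivalences $C(c_g,c)\to D(g,fc)$ for all $c$. Right adjoints are continuous.

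Let $A$ be small, and let $S$ be a small set of maps between projectively cofibrant objects of $\mathcal P(A)$. A pointwise fibrant presheaf $P$ is *$S$-local* if $[s,P]$ is an equivalence for every $s\in S$. Let $\mathrm{Loc}(A,S)\subseteq\mathcal P(A)$ consist of the injectively fibrant $S$-local presheaves. We call $C$ *presentable* if it is connected by biequivalences to some $\mathrm{Loc}(A,S)$. This is the usual description as an accessible localization of a presheaf category; see [AM, §5].

**Lemma 2.1.** *Let $w$ be a biequivalence of fibrant $V$-categories. Its source is complete if and only if its target is. A functor $F$ is continuous, or a right adjoint, if and only if its composite with $w$ on either side is.*

*Proof.* For right adjoints this is immediate from the definition. A biequivalence preserves and reflects homotopy limit cones, which settles continuity of $wF$. If $w$ is a trivial fibration, then basic diagrams and cones lift along $w$, which settles the remaining claims for such $w$.

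It follows that continuity depends only on the class of a functor in the homotopy category of $V$-categories. Indeed, after precomposition with a trivial fibration, two functors in the same class are the composites of one functor with the two projections of a path object. Finally, the class of any biequivalence is $pq^{-1}$ for trivial fibrations $p$ and $q$. ∎

Let $\mathsf{Cpl}$ be the ordinary category of complete $V$-categories and continuous functors. Let $\mathsf{Pr}$ be that of presentable $V$-categories and right adjoints. By Lemma 2.1 they determine subcategories $\mathsf{Cpl}_\infty$ and $\mathsf{Pr}_\infty$ of the ∞-category $V\text{-}\mathbf{Cat}[W^{-1}]$. These are the right-hand sides in Theorems A and B.

### 2.3 Cosmoi

A *precosmos* is a $V$-category $M$ with a class of *isofibrations*, containing the isomorphisms and closed under composition, such that:

* (a) $M(X,p)$ is a fibration for every object $X$ and isofibration $p$;
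* (b) $M$ has the *cosmological limits*: small products, powers by objects of $V$, pullbacks of isofibrations, and limits of countable towers of isofibrations;
* (c) isofibrations are closed under products, pullbacks, limits of towers, and Leibniz powers by cofibrations of $V$.

It is a *cosmos* if every map to the terminal object is an isofibration. Cosmoi are the ∞-cosmoi of [RV] when $V=\mathbf{sSet}$, and the 2-cosmoi when $V=\mathbf{Cat}$ [BL2, Prop. 2.2]. A *cosmological functor* is a $V$-functor preserving isofibrations and cosmological limits.

Let $\mathsf{Cosm}$ be the category of large cosmoi. We also use very large precosmoi as auxiliary objects. Note that in Theorem A the limits are small but the homs may be large.

In a cosmos, $\mathrm{Cone}(-,d)$ is strictly represented by an object built from cosmological limits. Hence cosmoi are complete and cosmological functors are continuous. Applying representables shows that cosmological limit cones are homotopy limits.

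A cosmos $K$ with small homs is *accessible* [BL1, Def. 3.1; BL2, Prop. 5.3] if:

* **(A1)** it is accessible as an enriched category; equivalently, its underlying category and its power functors are accessible;
* **(A2)** the isofibrations form an accessible, accessibly embedded full subcategory of the arrow category;
* **(A3)** for some $\lambda$, $\lambda$-filtered colimits exist and are homotopy colimits.

Axiom (A3) means the following. For a $\lambda$-filtered diagram $S\colon J\to K$ and a projectively cofibrant replacement $W\to1$ in $\mathcal P(J)$, each comparison map
$$t\colon K(\operatorname{colim}S,Z)\to[W,K(S-,Z)]$$
is an equivalence.

Let $\mathsf{Acc}$ be the category of accessible cosmoi and accessible cosmological functors. It contains the cosmos $V_{\mathrm{fib}}$ of fibrant objects of $V$. We quote three results on accessibility.

**(Q1)** [BLV], as stated in [BL1, Thms 1.1, 1.2]. Every morphism of $\mathsf{Acc}$ is a right adjoint. An accessible cosmos has flexibly weighted homotopy colimits, so its opposite is complete.

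**(Q2)** [MP, Thm 5.1.6]. Accessible categories and accessible functors are closed under small products, comma objects, and pullbacks along functors that lift isomorphisms.

**(Q3)** [AR, Thm 4.8]. Let a full replete subcategory of a locally presentable category be accessible, accessibly embedded and closed under products. Then it consists of the objects injective with respect to some small set of maps.

### 2.4 Fibration categories

A *fibration category* is a category of fibrant objects in Brown's sense whose weak equivalences satisfy 2-out-of-6. We quote two results.

**(Q4)** [Ci1, Thm 3.19], [Ci2, Thm 3.25]; see [KS, §2]. Let $U$ be an exact functor of fibration categories that reflects weak equivalences. Suppose that for each $f\colon C\to UL$ there are a map $\pi\colon K\to L$ and weak equivalences $t\colon C'\to C$ and $w\colon C'\to UK$ with $ft=(U\pi)w$. Then $U$ induces an equivalence of ∞-categorical localizations.

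**(Q5)** [Ci2, Prop. 3.23], [Lo]. In the localization of a fibration category, the mapping space from $X$ to $Y$ is canonically the nerve of the category of spans $X\xleftarrow{\sim}X'\to Y$.

## 3. Proof of Theorem C

Here $V=\mathbf{sSet}$. The case of 2-cosmoi follows by taking nerves [BL2, Prop. 5.3].

Let $K$ satisfy (A1) and (A2), and choose $\lambda$ such that $K$ is $\lambda$-accessible as an enriched category. The restricted Yoneda embedding identifies $K$ with a full subcategory of $\mathcal P=\mathcal P(K_\lambda)$. It preserves limits, powers and $\lambda$-filtered colimits.

The underlying category of $\mathcal P$ is an ordinary presheaf category, with one sort for each pair $(b,[n])$, where $b\in K_\lambda$. So is its arrow category $\mathcal P^{\mathbf 2}$. We may therefore speak of elements and of the unary operators acting on them.

By (Q3), there is a small set $\mathcal J$ of maps in $\mathcal P^{\mathbf 2}$ whose injective objects are, up to isomorphism, the isofibrations of $K$. Let $\mu$ be a small infinite cardinal bounding the number of operators of $\mathcal P^{\mathbf 2}$ and the sizes of the sources and targets of the maps in $\mathcal J$.

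**Lemma 3.1.** *For each $X\in K$ there is a small set $\Omega$ containing the elements of $X$, with a family of "closed" subsets, such that:*

1. *closed sets are stable under arbitrary unions and intersections, and each point of $\Omega$ lies in a closed set of size at most $\mu$;*
2. *for closed $T$, the set $X_T=X\cap T$ is a subpresheaf of $X$;*
3. *for closed $T_0\subseteq T$, the inclusion $(X_{T_0}\times\mathbb I)\cup(X_T\times\{0\})\to X_T\times\mathbb I$ has the left lifting property against the isofibrations of $K$.*

*Proof.* For $Y\in\mathcal P$, let $cY\in\mathcal P^{\mathbf 2}$ be the arrow $Y\times\{0\}\to Y\times\mathbb I$. The small object argument gives a map $cX\to Z$, where $Z=(z\colon Z^0\to Z^1)$ is an isofibration of $K$. This map is a transfinite composite of pushouts of maps $j_\beta\colon U_\beta\to U'_\beta$ in $\mathcal J$, for $\beta<\gamma$, along attaching maps $a_\beta\colon U_\beta\to Z_\beta$.

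Since $X$ lies in $K$, the map $K(X,z)$ is an isofibration of quasi-categories. So the square $cX\to Z$ has a diagonal $s\colon X\times\mathbb I\to Z^0$.

*Closed sets.* Call the elements of $cX\sqcup\coprod_\beta U'_\beta$ *generators*. For $u\in U_\beta$, choose a generator $\tilde a_\beta(u)$ from before stage $\beta$ representing $a_\beta(u)$. For $y\in X\times\mathbb I$, choose a generator $\tilde s(y)$ representing $s(y)$.

Colimits are computed sortwise. So $Z$ is the quotient of the set of generators by the identifications $j_\beta(u)\sim\tilde a_\beta(u)$, and each $Z_\beta$ is described in the same way using the indices below $\beta$. Every equation between generators that holds in $Z$ or $Z_\beta$ is thus witnessed by a finite chain of identifications.

Let $\Omega=X\sqcup\gamma$. An element of $cX$ *belongs to* the element of $X$ beneath it. The generators in $U'_\beta$ and the identifications with index $\beta$ *belong to* $\beta$. Choose a witnessing chain for each of the following equations, in which $\varphi$ ranges over the applicable operators.

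* For $\beta<\gamma$ and $u\in U_\beta$: the equations $\tilde a_\beta(\varphi u)=\varphi\tilde a_\beta(u)$ in $Z_\beta$.
* For $x\in X$ and $y\in X\times\mathbb I$ over $x$: the equations $\tilde s(\varphi y)=\varphi\tilde s(y)$, $\ z\tilde s(y)=y$ and $\tilde s(x,0)=(x,0)$ in $Z$.

A point of $\Omega$ *requires* each point to which some generator or identification in its equations and their chains belongs. In addition, $x$ requires every $\varphi x$. Call $T$ closed if it contains all points required by its members. Each point requires at most $\mu$ points, so (1) and (2) hold.

*Subcomplexes.* For closed $T$, let $Z_T$ be given by the generators and identifications belonging to members of $T$. By induction on $\beta\in T$, the first family of equations shows that $\tilde a_\beta$ defines a map of presheaves into the preceding stage of $Z_T$. So $Z_T$ is obtained from $cX_T$ by attaching the cells $\beta\in T$.

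The second family shows that $\tilde s$ defines a diagonal $s_T\colon X_T\times\mathbb I\to Z^0_T$ of the square $cX_T\to Z_T$. For closed $T_0\subseteq T$, the map $Z_{T_0}\to Z_T$ is compatible with these diagonals. Moreover, $Z_T$ is obtained from $cX_T\sqcup_{cX_{T_0}}Z_{T_0}$ by attaching the cells in $T\setminus T_0$.

*Lifting.* Let $p\colon E\to B$ be an isofibration, and take compatible maps
$$e\colon X_T\times\{0\}\to E,\qquad h\colon X_{T_0}\times\mathbb I\to E,\qquad k\colon X_T\times\mathbb I\to B.$$
The identity $1_E$ is an isofibration, hence $\mathcal J$-injective. So the map $cX_{T_0}\to1_E$ given by $h$ extends to $Z_{T_0}$. The extension has components $(\bar hz,\bar h)$, where $\bar h\colon Z_{T_0}^1\to E$ extends $h$.

The maps $(\bar hz,p\bar h)\colon Z_{T_0}\to p$ and $(e,k)\colon cX_T\to p$ agree on $cX_{T_0}$. Since $p$ is $\mathcal J$-injective, they have a common extension $(m^0,m^1)\colon Z_T\to p$.

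Put $\ell=m^0s_T$. Then $\ell$ extends $e$, and $p\ell=m^1zs_T=k$. On $X_{T_0}\times\mathbb I$ we have $\ell=\bar hzs_{T_0}=h$. This proves (3). ∎

Choose a regular cardinal $\kappa>\mu+\lambda$ such that $K$ is $\kappa$-accessible as an enriched category.

**Lemma 3.2.** *If $K(g,f)$ is an equivalence for every $\kappa$-presentable $g$, then $f$ is an equivalence.*

*Proof.* Call an isofibration $q\colon E\to B$ *weakly trivial* if $K(g,q)$ is a trivial fibration for all such $g$. This class is closed under Leibniz powers by monomorphisms.

A presheaf $Y$ of size at most $\mu$ is $\kappa$-presentable in $\mathcal P$. So every map $Y\to B$ factors through a $\kappa$-presentable object of $K$, and therefore lifts along a weakly trivial $q$.

Fix $X\in K$ and closed sets $T_0\subseteq T$ with $|T|\le\mu$. We claim that $X_{T_0}\to X_T$ has the left lifting property against $q$. Take compatible maps $u\colon X_{T_0}\to E$ and $v\colon X_T\to B$, and lift $v$ to $w\colon X_T\to E$.

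Lifting along the weakly trivial map $E^{\mathbb I}\to E^2\times_{B^2}B^{\mathbb I}$ gives a homotopy $X_{T_0}\times\mathbb I\to E$ from the restriction of $w$ to $u$, lying over the constant homotopy. By Lemma 3.1(3), it extends to a homotopy on $X_T$ that starts at $w$ and lies over the constant homotopy at $v$. The other end of this homotopy solves the lifting problem.

By Lemma 3.1(1), the map $\varnothing\to X$ is a transfinite composite of inclusions $X_{T'}\to X_{T'\cup T}$ with $|T|\le\mu$. Each is a pushout of $X_{T'\cap T}\to X_T$. So every map $X\to B$ lifts along $q$. Applying this to the Leibniz powers of $q$ shows that $K(X,q)$ is a trivial fibration for every $X$. Hence $q$ is an equivalence.

Finally, $f$ factors as an equivalence followed by an isofibration [RV, Lemma 1.2.19], and this isofibration is weakly trivial. ∎

The functors $K(g,-)$ preserve $\kappa$-filtered colimits. By Lemma 3.2 and (Q2), the equivalences of $K$ are therefore accessible and closed under $\kappa$-filtered colimits. The next lemma completes the proof of Theorem C. It extends the difficult direction of [BL2, Prop. A.1], from which we borrow the diagram $Z^W$.

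**Lemma 3.3.** *Let $J$ be a small connected category. If an ∞-cosmos has $J$-colimits and they preserve pointwise equivalences, then they are homotopy colimits.*

*Proof.* Put $\mathrm{Coh}(S,Z)=[W,K(S-,Z)]$. Its vertices $\alpha$ correspond to natural maps $\alpha^\flat\colon S\to Z^W$, where $Z^W(j)=Z^{W(j)}$. The diagonal $\delta\colon\Delta Z\to Z^W$ is a pointwise equivalence, so $e=\operatorname{colim}\delta\colon Z\to\operatorname{colim}Z^W$ is an equivalence.

In $hK$, put $\rho(\alpha)=e^{-1}\circ\operatorname{colim}\alpha^\flat$. This is natural in $Z$, and $\rho(tu)=[u]$.

An isomorphism $\alpha\cong\alpha'$ gives a vertex of $\mathrm{Coh}(S,Z^{\mathbb I})$. The two projections $Z^{\mathbb I}\to Z$ agree in $hK$, so $\rho(\alpha)=\rho(\alpha')$. Thus $t$ is injective on isomorphism classes.

Let $r$ be an equivalence inverse to $e$, and let $\tau\in\mathrm{Coh}(Z^W,Z)$ satisfy $\tau^\flat=1$. The map $\delta^*\colon\mathrm{Coh}(Z^W,Z)\to\mathrm{Coh}(\Delta Z,Z)$ is an equivalence, and
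$$\delta^*\tau=t(1_Z)\cong t(re)=\delta^*t(r).$$
So $\tau\cong t(r)$, and hence $\alpha=(\alpha^\flat)^*\tau\cong t(r\circ\operatorname{colim}\alpha^\flat)$. Thus $t$ is surjective on isomorphism classes.

Replacing $Z$ by $Z^U$ shows that $t^U$ is bijective on isomorphism classes for every simplicial set $U$. By the Yoneda lemma in the homotopy category of quasi-categories, $t$ is an equivalence. ∎

From now on, to prove that a cosmos is accessible we need only check (A1) and (A2).

## 4. Gluing and the fibration category of cosmoi

Call a cosmological functor $F\colon K\to L$ a *fibration* if:

* (i) it is a fibration of $V$-categories;
* (ii) its underlying functor lifts isomorphisms;
* (iii) for every object $X$ and isofibration $B\to B'$ in $K$, the map $K(X,B)\to K(X,B')\times_{L(FX,FB')}L(FX,FB)$ is a fibration.

Let $L$ be a cosmos, $M$ a precosmos, and $N\colon L\to M$ a $V$-functor preserving cosmological limits. We do not assume that $N$ preserves isofibrations; it will not in our main application.

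The comma category $\mathcal E$ has objects $(Y,P\to NY)$ and homs
$$\mathcal E((Y,P),(Y',P'))=L(Y,Y')\times_{M(P,NY')}M(P,P').$$
Let $\mathrm{Gl}(N)\subseteq\mathcal E$ consist of the objects for which $P\to NY$ is an isofibration. Call a map $(Y,P)\to(Y',P')$ in $\mathrm{Gl}(N)$ an isofibration if both $Y\to Y'$ and the *relative map* $r\colon P\to NY\times_{NY'}P'$ are isofibrations.

**Lemma 4.1.** *$\mathrm{Gl}(N)$ is a cosmos with componentwise limits, and the projection $\pi\colon\mathrm{Gl}(N)\to L$ is a fibration. If $L$ and $M$ satisfy (A1) and (A2) and $N$ is accessible, then $\mathrm{Gl}(N)$ and its projections to $L$ and $M$ are accessible.*

*Proof.* Products and powers are formed componentwise, and isofibrations are clearly closed under products and composition. The relative map of $(Y,P)\to1$ is $P\to NY$, so maps to the terminal object are isofibrations.

Consider a cospan with one leg an isofibration, or a tower of isofibrations, with terms $(Y_k,P_k)$. Put $Y=\lim Y_k$ and $P'_k=NY\times_{NY_k}P_k$. Each isofibration in the diagram induces a map between the $P'_k$ that is a pullback of its relative map. So $P=\lim P'_k$ exists, and it is also $\lim P_k$ because $NY=\lim NY_k$. The projection that must be an isofibration has as its relative map the corresponding projection $P\to P'_k$, which is an isofibration of $M$. It follows that $P\to NY$ is an isofibration too.

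The relative map of a Leibniz power is the Leibniz power of the relative map. This proves (b) and (c).

For an isofibration $(Y,P)\to(Y',P')$ and any $X=(Y_0,P_0)\in\mathcal E$, consider
$$\mathcal E(X,(Y,P))\to L(Y_0,Y)\times_{L(Y_0,Y')}\mathcal E(X,(Y',P'))\to\mathcal E(X,(Y',P')).$$
The first map is a pullback of $M(P_0,r)$, and the second is a pullback of $L(Y_0,Y)\to L(Y_0,Y')$. This proves (a) and (iii). Taking $(Y',P')$ terminal shows that

$$\mathcal E(X,(Y,P))\to L(Y_0,Y)\ \text{ is a fibration for all }X\in\mathcal E\text{ and }(Y,P)\in\mathrm{Gl}(N).\tag{4.1}$$

Condition (ii) is clear. For (i), lift an equivalence $Y'\to Y$ to the map $(Y',NY'\times_{NY}P)\to(Y,P)$. On homs out of $X$ this is a pullback of an equivalence along (4.1), so it is an equivalence.

For accessibility, (Q2) shows that $\mathcal E$ and then $\mathrm{Gl}(N)$ are accessible, with accessible projections and powers. The isofibrations of $\mathrm{Gl}(N)$ are the inverse image of those of $L$ and $M$ under the functor sending a map to $(Y\to Y',r)$. This functor is accessible, because in an accessible category existing pullbacks commute with sufficiently filtered colimits (see the proof of [BL1, Lemma 3.4]). So (Q2) gives (A2). ∎

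**Lemma 4.2.** *Let $\theta_k\colon\Phi_k\Rightarrow\Psi_k$ be a small family of $V$-natural transformations between cosmological functors $K\to L_k$. The objects $X$ for which every $(\theta_k)_X$ is an equivalence form a full subcosmos, closed under equivalences. If the functors lie in $\mathsf{Acc}$, so does the inclusion of this subcosmos.*

*Proof.* Cosmological limits are invariant under equivalence, which gives the first claim. The second follows from (Q2), since the equivalences of each $L_k$ are accessible by §3. ∎

**Proposition 4.3.** *With these fibrations and the biequivalences, $\mathsf{Cosm}$ and $\mathsf{Acc}$ are fibration categories. Terminal objects and pullbacks of fibrations are computed in $V$-categories.*

*Proof.* Fibrations contain the isomorphisms and the maps to the terminal cosmos, and they are closed under composition.

*Pullbacks.* Let $F\colon K\to H$ be a fibration and $L\to H$ a cosmological functor. Give $K\times_HL$ the componentwise isofibrations. Its cosmological limits are formed componentwise, using (ii) to make their images in $H$ agree.

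The map in (iii) for the projection to $L$ is a pullback of the corresponding map for $F$. Together with axiom (a) for $L$, this gives axiom (a) for $K\times_HL$. So $K\times_HL$ is a pullback in $\mathsf{Cosm}$, and its projection to $L$ is a fibration. That projection is a biequivalence if $F$ is one, because trivial fibrations of $V$-categories are stable under pullback. In the accessible case, apply (Q2) to the underlying categories and to the categories of isofibrations.

*Path objects.* Take $N\colon K\times K\to K$ to be the product functor. Let $\mathrm{Path}(K)\subseteq\mathrm{Gl}(N)$ consist of the isofibrations $P\to A\times B$ for which both $P\to A$ and $P\to B$ are equivalences. By Lemmas 4.1 and 4.2 this is a cosmos, and $\mathrm{Path}(K)\to K\times K$ is a fibration. The diagonal of $K$ factors through the cosmological functor $A\mapsto(A^{\mathbb I}\to A\times A)$. All of these are accessible if $K$ is.

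It remains to show that the first projection $\mathrm{Path}(K)\to K$ is a biequivalence. It is surjective on objects. The hom from $(A,B,P)$ to $(A',B',P')$ is $Z\times_{K(P,B')}K(B,B')$, where
$$Z=K(A,A')\times_{K(P,A')}K(P,P').$$
Here $Z\to K(A,A')$ is a trivial fibration. The map $Z\to K(A,A')\times K(P,B')$ is a pullback of $K(P,P')\to K(P,A'\times B')$, so $Z\to K(P,B')$ is a fibration. Since $K(B,B')\to K(P,B')$ is an equivalence, the hom maps by an equivalence to $Z$, and hence to $K(A,A')$. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *$\mathsf{Cpl}$ is a fibration category, with structure inherited from $V$-categories, and $\mathsf{Cpl}[W^{-1}]\simeq\mathsf{Cpl}_\infty$.*

*Proof.* Let $F\colon C\to E$ and $G\colon D\to E$ lie in $\mathsf{Cpl}$, with $F$ a fibration. The homs and cone objects of $C\times_ED$ are pullbacks along fibrations. So a cone in $C\times_ED$ is a homotopy limit whenever its images in $C$ and $D$ are.

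Given a basic diagram $(d_1,d_2)$, choose homotopy limits $(x,\xi)$ of $d_1$ and $(y,\eta)$ of $d_2$. There is an equivalence $e\colon Gy\to Fx$ with $F\xi\cdot e\cong G\eta$. Lift $e$ to an equivalence $x'\to x$. Then lift the isomorphism along the fibration $\mathrm{Cone}(x',d_1)\to\mathrm{Cone}(Gy,Fd_1)$. This gives a homotopy limit $(x',\xi')$ lying strictly over $(Gy,G\eta)$.

So $C\times_ED$ is complete, and a functor into it is continuous exactly when its two components are. It is therefore a pullback in $\mathsf{Cpl}$. By Lemma 2.1, factorizations of continuous functors in $V$-categories stay in $\mathsf{Cpl}$.

Also by Lemma 2.1, the category of spans $C\xleftarrow{\sim}C'\to D$ in $\mathsf{Cpl}$ is a union of components of the corresponding category for all fibrant $V$-categories. These are the components of the continuous functors. Now apply (Q5). ∎

We next give the strictification construction, in a form that also serves for Theorem B.

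Let $C$ be complete, $L$ a cosmos and $f\colon C\to L$ continuous. Let $i\colon A\to C$ be a $V$-functor, with $A$ fibrant, that is an equivalence on homs. Put
$$\nu c=C(i-,c),\qquad NY=L(fi-,Y).$$
There is a $V$-natural map $\nu c\to Nfc$. Choose projectively cofibrant replacements $Q_c\to\nu c$.

We say that $f$ is *extended from $A$* if
$$L(fc,Y)\to[Q_c,NY]$$
is an equivalence for all $c$ and $Y$. We say that $i$ is *dense* if $C(c,c')\to[Q_c,\nu c']$ is always an equivalence. Neither condition depends on the choice of $Q_c$. Equivalently, $i$ is dense if $C(c,c')\to[\nu c,Z]$ is an equivalence whenever $\nu c'\to Z$ is an injectively fibrant replacement.

With its injective fibrations, $\widehat{\mathcal P}(A)$ is a precosmos, and $N\colon L\to\widehat{\mathcal P}(A)$ preserves cosmological limits. Let $\widehat{\mathrm{Gl}}\subseteq\mathcal E$ be the glued cosmos of Lemma 4.1.

**Lemma 5.2.** *Let $(u,w)\colon(Y_0,P_0)\to(Y_1,P_1)$ be a map in $\mathcal E$, with $u$ an equivalence and $w$ a pointwise weak equivalence. Then $\mathcal E(-,X')$ sends it to an equivalence for every $X'\in\widehat{\mathrm{Gl}}$. In particular, such a map between objects of $\widehat{\mathrm{Gl}}$ is an equivalence.*

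*Proof.* Write $X'=(Y',P')$ and factor the map through $(Y_1,P_0)$. The first factor induces a pullback of the equivalence $L(u,Y')$ along the fibration (4.1).

For the second factor, suppose first that $w$ is an injective trivial cofibration. It then induces a pullback of the trivial fibration
$$[P_1,P']\to[P_0,P']\times_{[P_0,NY']}[P_1,NY'].$$
All presheaves are injectively cofibrant, so Ken Brown's lemma in the slice over $NY_1$ gives the general case. ∎

Factor $\nu c\to Nfc$, $V$-functorially in $c$, as a trivial cofibration $\nu c\to Rc$ followed by an injective fibration. This defines a $V$-functor
$$J\colon C\to\widehat{\mathrm{Gl}},\qquad Jc=(fc,Rc),\qquad\text{with }\pi J=f.$$

**Proposition 5.3.** *Suppose that $i$ is dense and $f$ is extended from $A$. Then:*

1. *the restriction map $\widehat{\mathrm{Gl}}(Jc,(Y,P))\to[Q_c,P]$ is an equivalence;*
2. *$J$ is an equivalence on homs;*
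3. *the objects equivalent to some $Jc$ are closed under cosmological limits in $\widehat{\mathrm{Gl}}$.*

*Proof.* (1) The map is the composite
$$\mathcal E(Jc,(Y,P))\to\mathcal E((fc,Q_c),(Y,P))=L(fc,Y)\times_{[Q_c,NY]}[Q_c,P]\to[Q_c,P].$$
The first map is an equivalence by Lemma 5.2. The second is a pullback of the equivalence $L(fc,Y)\to[Q_c,NY]$ along a fibration. All objects involved are fibrant, since $Q_c$ is projectively cofibrant.

(2) By naturality, the composite $C(c,c')\to\widehat{\mathrm{Gl}}(Jc,Jc')\to[Q_c,Rc']$ equals the composite $C(c,c')\to[Q_c,\nu c']\to[Q_c,Rc']$. The latter is an equivalence by density. Now use (1).

(3) We first show that $J$ is continuous. Let $x$ be a homotopy limit of $d$ in $C$, and let $(Y,P)$ strictly represent $\mathrm{Cone}(-,Jd)$. The image cone is classified by a map $(u,w)\colon Jx\to(Y,P)$.

Limits in $\widehat{\mathrm{Gl}}$ are componentwise, so $u$ is an equivalence by continuity of $f$. At $a\in A$, the pointwise equivalence $\nu\to R$ identifies $w$ with the equivalence $C(ia,x)\to\mathrm{Cone}(ia,d)$. By Lemma 5.2, $(u,w)$ is an equivalence, so $J$ is continuous.

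Let $\widehat K$ be the full subcategory of objects equivalent to some $Jc$. By (2), $J\colon C\to\widehat K$ is a biequivalence. By Lemma 2.1, $\widehat K$ is complete and its inclusion is continuous. A cosmological limit in $\widehat{\mathrm{Gl}}$ of a diagram in $\widehat K$ is a homotopy limit, so it lies in $\widehat K$ by uniqueness of homotopy limits. ∎

**Proof of Theorem A.** By Propositions 4.3 and 5.1, the forgetful functor $\mathsf{Cosm}\to\mathsf{Cpl}$ is exact. It reflects weak equivalences by definition.

Let $f\colon C\to L$ be continuous, with $C$ complete and $L$ a cosmos. Take $A=C$, $i=1$ and $Q_c=\nu c$. Both hypotheses of Proposition 5.3 then hold by the Yoneda lemma.

Let $K$ be the full subcategory of $\widehat{\mathrm{Gl}}$ obtained by closing the image of $J$ under chosen cosmological limits. These operations have small arity, so $K$ is large. It is a cosmos, and $\pi\colon K\to L$ is cosmological. By Proposition 5.3, $J\colon C\to K$ is a biequivalence, and $\pi J=f$.

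By (Q4) and Proposition 5.1, $\mathsf{Cosm}[W^{-1}]\simeq\mathsf{Cpl}[W^{-1}]\simeq\mathsf{Cpl}_\infty$. ∎

## 6. Proof of Theorem B

Each $\mathrm{Loc}(A,S)$ is an accessible cosmos. To see this, apply Lemma 4.1 with $L=1$ and $M=\mathcal P(A)$, and then Lemma 4.2 to the transformations $[s,-]$.

A *presentation* of $C$ is a dense functor $i\colon A\to C$ as in §5, with $A$ and all $Q_c$ small, together with a set $S$ as in §2.2. We require that a small pointwise fibrant presheaf be $S$-local if and only if it receives a weak equivalence from some $Q_c$.

**Proposition 6.1.** *Let $K$ be an accessible cosmos. For arbitrarily large $\lambda$, the inclusion of the $\lambda$-presentable objects is part of a presentation. In particular, $K$ is presentable.*

*Proof.* Choose $\lambda$ such that $K$ is $\lambda$-accessible as an enriched category and (A3) holds for $\lambda$. Let $A$ be a skeleton of $K_\lambda$. Then $\nu\colon K\to\mathcal P(A)$ preserves limits and $\lambda$-filtered colimits.

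*Density.* Write $X=\operatorname{colim}X_j$ as a $\lambda$-filtered colimit of objects of $A$, and take $W$ as in (A3). The weighted colimit $Q=W*\nu X_\bullet$ is projectively cofibrant. The map $Q\to\nu X$ is a weak equivalence, because filtered colimits in $V$ are homotopy colimits. Finally, $[Q,\nu Y]\cong[W,K(X_\bullet,Y)]$, so density is exactly (A3).

*The set $S$.* For projectively cofibrant $P$, the functor $[P,\nu-]\colon K\to V_{\mathrm{fib}}$ lies in $\mathsf{Acc}$. By (Q1), $P$ has a *reflection* $P\to\nu Y$, which induces equivalences $K(Y,X)\to[P,\nu X]$.

Fix a functorial projectively cofibrant replacement $Q$. For each $\lambda$-presentable presheaf $Z$, up to isomorphism, choose a reflection of $QZ$. Factor it as a projective cofibration $s_Z$ followed by a trivial fibration, and let $S=\{s_Z\}$. By density, every $\nu X$ is $S$-local.

Call a map an *$S$-equivalence* if $[-,T]$ sends it to an equivalence for every $T\in\mathrm{Loc}(A,S)$. Reflections are unique up to equivalence and homotopy, so every reflection of one of these $QZ$ is an $S$-equivalence. Also, $S$-equivalences are closed under filtered colimits, since those are homotopy colimits.

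*Functorial reflections.* Let $(P_j)$ be a small diagram of projectively cofibrant presheaves. We construct reflections $\sigma_j\colon P_j\to\nu X_j$ that are strictly natural in $j$.

Choose any reflections $\rho_j\colon P_j\to\nu Y_j$, and let $\mathcal Y\subseteq K$ be the full subcategory on the $Y_j$. The weights $H_j=[P_j,\nu-]\colon\mathcal Y\to V$ are contravariant in $j$. Choose functorial trivial fibrations $W_j\to H_j$ with $W_j$ a projective cell complex.

Let $X_j$ be the $W_j$-weighted limit of $\mathcal Y\hookrightarrow K$. It exists because it is built from cosmological limits [RV, Prop. 6.2.8]. Since $\nu$ preserves this limit, the maps $W_j\to H_j$ transpose to natural maps $\sigma_j\colon P_j\to\nu X_j$.

A lift of $\rho_j\in H_j(Y_j)$ to $W_j(Y_j)$ gives a weak equivalence $\mathcal Y(Y_j,-)\to W_j$ of cofibrant weights. This induces an equivalence $e_j\colon X_j\to Y_j$ with $\nu e_j\circ\sigma_j=\rho_j$. So $\sigma_j$ is a reflection.

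*Local presheaves.* Let $Z$ be $S$-local. Write it as a $\lambda$-filtered colimit of $\lambda$-presentable presheaves $Z_j$, and apply the last step to $P_j=QZ_j$. This gives maps
$$Z\xleftarrow{\ \sim\ }\operatorname{colim}QZ_j\longrightarrow\operatorname{colim}\nu X_j=\nu(\operatorname{colim}X_j).$$
The right-hand map is an $S$-equivalence, and both its ends are weakly equivalent to $S$-local presheaves. It is therefore a weak equivalence. So we have a presentation.

Finally, apply Proposition 5.3(2) with $L=1$. It gives a functor from $K$ to the injectively fibrant presheaves that is an equivalence on homs. Its image agrees up to equivalence with $\mathrm{Loc}(A,S)$, so $K$ is presentable. ∎

**Corollary 6.2.** *A presentable $C$ has a presentation whose image contains, up to equivalence, any given small set of objects.*

*Proof.* Choose trivial fibrations $C\leftarrow C'\to K$ with $K$ an accessible cosmos. Lift the given objects to $C'$, and choose a presentation $B\subseteq K$ containing their images. Take a small cofibrant replacement $A\to B$, lift it to $C'$, and compose with $C'\to C$.

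The resulting presheaves $\nu c$ are weakly equivalent to the restrictions of the corresponding presheaves on $B$. Restriction along $A\to B$ is an enriched Quillen equivalence, so density transfers to $A$. For $S$, take cofibrant replacements of the restrictions of the maps used for $B$. ∎

Now let $C$ be presentable, $L$ an accessible cosmos, and $f\colon C\to L$ a right adjoint. By Proposition 6.1, choose a small dense full subcategory $\mathcal G\subseteq L$. By Corollary 6.2, choose a presentation $(i\colon A\to C,S)$ such that every $g\in\mathcal G$ has a reflection of the form $\eta_g\colon g\to fia_g$.

**Lemma 6.3.** *The functor $f$ is extended from $A$.*

*Proof.* Let $\nu'\colon L\to\mathcal P(\mathcal G)$ be the restricted Yoneda functor. We first show that the canonical map
$$Q_c*\nu'fi\to\nu'fc\tag{6.1}$$
is a pointwise weak equivalence. For $g\in\mathcal G$, the map $A(a_g,-)\to L(g,fi-)$ is a pointwise equivalence. Since $Q_c$ is projectively cofibrant, it induces a weak equivalence $Q_c(a_g)\to Q_c*L(g,fi-)$. Its composite with (6.1) at $g$ is the weak equivalence $Q_c(a_g)\to C(ia_g,c)\to L(g,fc)$. This proves the claim.

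For $Y\in L$, let $\nu'Y\to Z$ be an injectively fibrant replacement. There is a commutative square
$$\begin{array}{ccc}L(fc,Y)&\longrightarrow&[Q_c,L(fi-,Y)]\\ \downarrow&&\downarrow\\ {}[\nu'fc,Z]&\longrightarrow&[Q_c,[\nu'fi-,Z]].\end{array}$$
The vertical maps are equivalences because $\mathcal G$ is dense. The bottom map is $[-,Z]$ applied to (6.1), so it is an equivalence. Hence the top map is an equivalence. ∎

**Proposition 6.4.** *There are a morphism $\pi\colon K\to L$ of $\mathsf{Acc}$ and biequivalences $t\colon C'\to C$ and $w\colon C'\to K$ with $\pi w=ft$.*

*Proof.* The functor $N\colon L\to\mathcal P(A)$ is accessible. So gluing with *small* presheaves gives an accessible cosmos $\mathrm{Gl}$, which is a full subcategory of $\widehat{\mathrm{Gl}}$. Let $K\subseteq\mathrm{Gl}$ consist of the objects $(Y,P)$ such that:

* (α) $P$ is $S$-local;
* (β) for every $g\in\mathcal G$, the composite $P(a_g)\to L(fia_g,Y)\to L(g,Y)$ is an equivalence.

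By Lemma 4.2, $K$ is an accessible cosmos. It is closed under equivalences in $\mathrm{Gl}$, so $\pi\colon K\to L$ is a fibration. By Lemma 6.3, Proposition 5.3 applies. We show that $K$ and the image of $J$ agree up to equivalence.

Each $Jc$ satisfies (β), because $\eta_g$ is a reflection. Factor $Q_c\to Nfc$ in $\mathcal P(A)$ as a trivial cofibration $Q_c\to P$ followed by an injective fibration. Lifting gives a weak equivalence $P\to Rc$ over $Nfc$. So $(fc,P)$ lies in $K$, and it is equivalent to $Jc$ by Lemma 5.2.

Conversely, let $(Y,P)\in K$. By (α), there is a weak equivalence $Q_c\to P$. By Proposition 5.3(1), it is homotopic to the restriction of some map $(u,v)\colon Jc\to(Y,P)$. Then $v$ is a weak equivalence. Both objects satisfy (β), so $L(g,u)$ is an equivalence for every $g\in\mathcal G$. By density of $\mathcal G$, $u$ is an equivalence. By Lemma 5.2, so is $(u,v)$.

Thus $C$ and $K$ map by biequivalences over $L$ to a common large full subcategory of $\widehat{\mathrm{Gl}}$. In the model category of $V$-categories over $L$, the object $K$ is fibrant. So this zigzag is represented by a weak equivalence $w\colon C'\to K$ over $L$, where $t\colon C'\to C$ is a trivial fibration with cofibrant source. ∎

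**Proposition 6.5.** *$\mathsf{Pr}$ is a fibration category, with structure inherited from $V$-categories, and $\mathsf{Pr}[W^{-1}]\simeq\mathsf{Pr}_\infty$.*

*Proof.* By (Q1) and Lemma 2.1, a presentable $T$ has a homotopy initial object and homotopy pushouts. In particular, $T\to1$ is a right adjoint, so $1$ is terminal in $\mathsf{Pr}$.

Let $C\to E\leftarrow D$ be a cospan in $\mathsf{Pr}$ whose first leg is a fibration. Choose trivial fibrations $E\leftarrow E'\to L$ with $L$ an accessible cosmos. Pull the cospan back to $E'$, compose with $E'\to L$, and apply Proposition 6.4 to both legs. This shows that the cospan is weakly equivalent to a cospan of fibrations in $\mathsf{Acc}$. By Proposition 4.3, (Q1) and Lemma 2.1, the pullback $C\times_ED$ is presentable and its projections are right adjoints.

Next let $T$ be presentable, and let $F\colon T\to C\times_ED$ have right adjoint components. For an object $x$, the functor $(C\times_ED)(x,F-)$ is the homotopy pullback of a cospan $\Phi_1\to\Phi_0\leftarrow\Phi_2$ of functors $T\to\widehat V$. By hypothesis there are weak equivalences $T(t_k,-)\to\Phi_k$.

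By the Yoneda lemma, there are maps $t_1\leftarrow t_0\to t_2$ compatible with these weak equivalences up to homotopy. The homotopy pushout of this span corepresents the homotopy pullback, and so gives a reflection of $x$. Hence $F$ is a right adjoint, and $C\times_ED$ is a pullback in $\mathsf{Pr}$.

Factorizations and the identification of the localization follow from Lemma 2.1 and (Q5), exactly as in Proposition 5.1. ∎

**Proof of Theorem B.** By Proposition 6.1 and (Q1), there is a forgetful functor $\mathsf{Acc}\to\mathsf{Pr}$. It is exact by Propositions 4.3 and 6.5, and it reflects weak equivalences. Proposition 6.4 is the remaining hypothesis of (Q4). Therefore $\mathsf{Acc}[W^{-1}]\simeq\mathsf{Pr}[W^{-1}]\simeq\mathsf{Pr}_\infty$. ∎

## 7. Proof of Corollary D

Part (1) follows from Theorem A and from (Q5) applied to $\mathsf{Cosm}$. If the given functor is an equivalence, then the right leg of the span is a biequivalence as well. This proves (2).

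For (3), Stenzel [St2, Thm 1.1] shows that unstraightening is a biequivalence from the projectively bifibrant simplicial functors $\mathfrak C[S]^{\mathrm{op}}\to\mathbf{sSet}^+$ to the ∞-cosmos of cartesian fibrations over $S$. Enriched fibrant replacement is a biequivalence from the same source to the ∞-cosmos of injectively fibrant functors. Now apply (1) and (2).

For (4), Proposition 6.1 shows that an accessible ∞-cosmos is equivalent as an (∞,2)-category to some $\mathrm{Loc}(A,S)$. Theorem B and (Q5) realize this equivalence by a span in $\mathsf{Acc}$. Finally, $\mathrm{Loc}(A,S)$ is the ∞-cosmos of fibrant objects in the enriched left Bousfield localization of the injective model structure at $S$ [Ba]. ∎
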